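\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sone}{{\mathcal{S}^{1}}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\gap}{\operatorname{gap}}

\title[Lattice points near ellipses]{On lattice points near ellipses and
the Bambah--Chowla bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bambah and Chowla showed in 1947 that the gaps between sums of two squares
of size $x$ are $O(x^{1/4})$. Their argument applies to every positive
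definite binary quadratic form, and the exponent has not been improved
since.

We show that for almost every form the gaps are $O(x^{1/6+\varepsilon})$,
and that for almost every diagonal form they are $O(x^{2/9+\varepsilon})$.
These bounds hold for all large $x$, and uniformly in the center of the
ellipse. Further, the corresponding annuli contain, asymptotically, at least
the expected number of lattice points in every angular sector. We also bound
the Hausdorff dimension of the set of exceptional forms. The proof applies
decoupling for the moment curve to bounded functions that detect the arcs
along which lattice points are missing.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $Q$ be a positive definite binary quadratic form with real coefficients.
For $\alpha\in\R^{2}$, let
\begin{equation*}
S_{Q,\alpha}:=\{Q(\vec{\lambda}-\alpha):\:\vec{\lambda}\in\Z^{2}\}
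\end{equation*}
be the set of those $x$ for which the ellipse $Q(z-\alpha)=x$ passes through
a lattice point, and put
\begin{equation*}
\gap_{Q}(x):=\sup_{\alpha\in\R^{2}}\,
\min\{H>0:\:x+H\in S_{Q,\alpha}\}.
\end{equation*}
Complete the square in $Q$. One coordinate of $\vec{\lambda}$ may be chosen
so that the first square falls short of $x$ by $O(\sqrt{x})$, and the other
coordinate is then used to approximate the remainder. This gives
\begin{equation}
\label{eq:BC}
\gap_{Q}(x)\ll_{Q}x^{1/4}.
\end{equation}
For sums of two squares \eqref{eq:BC} is due to Bambah and Chowla \cite{BC}.
Whether it can be replaced by $o(x^{1/4})$ is an old problem, usually
attributed to Littlewood (see also \cite[Problem 66]{Green}). To the best of
our knowledge, no form $Q$ was known to admit such an improvement, even for
$\alpha=0$. We shall show that \textbf{almost all forms admit an improvement
by a power of $x$}.

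\begin{thm}
\label{thm:generic}
For almost every positive definite form $Q$ and every $\varepsilon>0$,
\begin{equation*}
\gap_{Q}(x)\ll_{Q,\varepsilon}x^{1/6+\varepsilon}\qquad(x\ge1).
\end{equation*}
\end{thm}

In particular, for almost every planar lattice, {\em every} circle of large
radius $R$, wherever it is centered, passes within $R^{-2/3+\varepsilon}$ of
a lattice point. The distance given by \eqref{eq:BC} is $R^{-1/2}$.

The diagonal forms have measure zero, and we treat them separately.

\begin{thm}
\label{thm:diagonal}
Let $Q_{\beta}(m,n)=m^{2}+\beta n^{2}$. For almost every $\beta>0$ and every
$\varepsilon>0$,
\begin{equation*}
\gap_{Q_{\beta}}(x)\ll_{\beta,\varepsilon}x^{2/9+\varepsilon}\qquad(x\ge1).
\end{equation*}
Further, for every $\beta$ outside a set of Hausdorff dimension at most
$2/3$ there exists $\gamma<1/4$ such that
$\gap_{Q_{\beta}}(x)\ll_{\beta}x^{\gamma}$.
\end{thm}

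\subsection{Measures arising from thin annuli}

Both theorems follow from a result on the angular distribution of the
lattice points. Write $Q(z)=|Az|^{2}$ with $A$ symmetric and positive
definite, and define a measure on the unit circle $\sone$ by
\begin{equation*}
\mu_{Q,\alpha;x,H}:=\frac{\det A}{\pi H}
\sum_{\substack{\vec{\lambda}\in\Z^{2}\\x<Q(\vec{\lambda}-\alpha)\le x+H}}
\delta_{A(\vec{\lambda}-\alpha)/|A(\vec{\lambda}-\alpha)|}.
\end{equation*}
We normalize by the area $\pi H/\det A$ of the annulus, as we do not know in
advance that the sum is non-empty.

\begin{definition}
Let $0<\gamma<1/2$. We call $Q$ \textbf{$\gamma$-regular} if for every arc
$\mathcal{J}\subseteq\sone$,
\begin{equation*}
\liminf_{x\to\infty}\ \inf_{\alpha\in\R^{2}}\
\inf_{x^{\gamma}\le H\le\sqrt{x}}\ \mu_{Q,\alpha;x,H}(\mathcal{J})
\ge\frac{|\mathcal{J}|}{2\pi}.
\end{equation*}
\end{definition}

If $Q$ is $\gamma$-regular, then $\gap_{Q}(x)\le x^{\gamma}$ for all large
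$x$. Moreover, every weak limit of the measures above dominates the Haar
probability measure, and equals it if its total mass is $1$.

\begin{thm}
\label{thm:regular}
\begin{enumerate}
\item For $1/6<\gamma\le1/5$, the forms with $Q(1,0)=1$ that are not
$\gamma$-regular have Hausdorff dimension at most
$$\frac{4-14\gamma}{1-\gamma}<2.$$
\item For $2/9<\gamma\le1/4$, the numbers $\beta>0$ for which $Q_{\beta}$ is
not $\gamma$-regular have Hausdorff dimension at most
$$\frac{3-10\gamma}{1-\gamma}<1.$$
\end{enumerate}
\end{thm}

Theorem \ref{thm:generic} follows on scaling $Q$ and letting $\gamma$
decrease to $1/6$ along a sequence. The two assertions of Theorem
\ref{thm:diagonal} follow on letting $\gamma$ decrease to $2/9$ and increase
to $1/4$, respectively.

\subsection{Discussion}

Our starting point is the work of Kurlberg and Wigman \cite{KW} on the
angular measures of the lattice points on a single circle. Their limits can
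be far from uniform, for example atomic or supported on a Cantor set. It is
natural to ask how many consecutive radii must be combined before all
directions are represented. For fewer than $x^{1/4}$ consecutive values of
the squared radius it is not known that any lattice point appears. The Gauss
circle problem does not help here. The error term obtained in \cite{CGZZ} is
$O(x^{209/670+\varepsilon})$, and even Hardy's conjectured bound
$O(x^{1/4+\varepsilon})$ would not improve on \eqref{eq:BC}.

Up to the factor $4\pi^{2}$, the set $S_{Q,\alpha}$ is the Laplace spectrum
of a flat torus with Aharonov--Bohm flux $\alpha$. For a generic torus Berry
and Tabor \cite{BT} predict Poisson statistics, which suggests that the
largest gaps are logarithmic. For almost all tori, the pair correlation was
determined by Sarnak \cite{Sarnak}, and infinitely many gaps exceed $2.006$
times the mean by Aistleitner, Blomer and Radziwi\l\l\ \cite{ABR}. The
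smallest gaps of $Q_{\beta}$ were studied by Blomer, Bourgain, Radziwi\l\l\
and Rudnick \cite{BBRR}. Theorems \ref{thm:generic} and \ref{thm:diagonal}
bound the largest gaps from above.

Averaging over the center goes back to Kendall \cite{Kendall}; see
\cite{CGG} for thin annuli and \cite{HIW} for random ellipsoids. Mean square
estimates of this kind show that a {\em given} annulus of area $H$ is empty
with probability about $1/H$ at most. This is far from sufficient for
Theorem \ref{thm:generic}, since at $H=x^{1/6}$ there are about $H^{9}$
essentially different choices of the center and the radius. High moments of
the number of lattice points, on the other hand, are affected by clusters of
points on lines and parabolas.

We therefore do not take high moments of the counting function. We cut the
ellipse into short arcs, and record only whether each arc is short of
lattice points. The resulting functions are bounded, and Kendall's argument
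controls their averages over the center. They are no longer superpositions
of the waves appearing in the Poisson summation formula, but involve all the
derivatives of the support function up to order four. The main analytic
step, Proposition \ref{prop:moment}, is a moment estimate for sums of such
functions. It weakens at low frequencies, at exactly the rate at which the
cost of a supremum over centers and radii decreases.

The only deep input is the decoupling theorem of Bourgain, Demeter and Guth
\cite{BDG}. The iteration through small changes of scale is an idea of
Pramanik and Seeger \cite{PS}; for variable coefficients see Beltran,
Hickman and Sogge \cite{BHS}. The non-degeneracy of families of ellipses has
been used for maximal functions by Chen, Guo and Yang \cite{CGY}, Lee, Lee
and Oh \cite{LLO}, and Zahl \cite{Zahl}. Decomposing bounded functions
according to the derivatives of a curve is close in spirit to the work of
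Gan, Guo and Wang \cite{GGW} on restricted projections.

Our results do not apply to any specific form, and Littlewood's problem for
sums of two squares remains open. Nor do we prove an upper bound for the
number of lattice points that matches the lower bound in Theorem
\ref{thm:regular}.

\subsection{Outline}

Section \ref{sec:background} sets up coordinates on the space of ellipses
and recalls the decoupling theorem. In Section \ref{sec:regular} we deduce
Theorem \ref{thm:regular} from a lower bound for thin strips, Proposition
\ref{prop:strips}. That proposition is proved in Section \ref{sec:strips},
assuming a moment estimate and the existence of certain majorants. These are
established in Sections \ref{sec:moment} and \ref{sec:majorant}. A variance
computation is left to the appendix.

\section{Background on ellipses and decoupling}
\label{sec:background}

\subsection{Some conventions}

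We write $e(t)=e^{2\pi it}$. A {\em trigonometric polynomial} on $\R^{d}$ is
a finite sum $\sum_{\omega}a_{\omega}e(\omega\cdot y)$ with arbitrary real
frequencies $\omega=(\omega_{0},\ldots,\omega_{d-1})$. Each coefficient is a
mean value, and so is bounded by the supremum norm.

The two parts of Theorem \ref{thm:regular} are proved together, with
$d\in\{4,5\}$ denoting the number of parameters of the ellipse. Let
$\Pc_{5}$ be the cone of positive definite forms, $\Pc_{4}$ the cone of
diagonal ones, and
$$\Qc_{d}:=\{Q\in\Pc_{d}:\:Q(1,0)=1\},\qquad\Uc_{d}:=\R^{2}\times\Pc_{d}.$$
Thus $\Qc_{d}$ has dimension $d-3$, and $\Uc_{d}$ is an open subset of
$\R^{d}$. By $\det P$ we mean the determinant of the matrix of $P$, and
$P^{*}$ is the form with the inverse matrix.

For $u=(c,P)\in\Uc_{d}$ put
\begin{equation*}
\varphi(u,\theta):=c_{1}+c_{2}\theta+\sqrt{P(1,\theta)}.
\end{equation*}
Primes on $\varphi$ denote derivatives in $\theta$. We have
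\begin{equation}
\label{eq:phi''}
\varphi''(u,\theta)=\det P\cdot P(1,\theta)^{-3/2}>0.
\end{equation}
An interval $I=[\theta_{0},\theta_{1})$ is {\em admissible} if it has
rational endpoints and length at most $1$, and its closure does not contain
$0$.

\subsection{Strips along an ellipse}

Throughout, $R$ is a large power of $2$. If $\sqrt{x}=tR$, then the support
function of the ellipse $Q(z-\alpha)=x$, evaluated at $(1,\theta)$, equals
$R\varphi(u,\theta)$ with
\begin{equation}
\label{eq:u def}
u=(\alpha/R,\,t^{2}Q^{*}).
\end{equation}
The point of the ellipse with outward normal $(1,\theta)$ is
$R(\varphi-\theta\varphi',\varphi')$. These points form the graph
$z_{1}=f_{u}(z_{2})$ of the function
\begin{equation}
\label{eq:Legendre}
f_{u}(v):=\min_{\theta\in\R}\big(R\varphi(u,\theta)-\theta v\big),
\end{equation}
the minimum being attained where $R\varphi'(u,\theta)=v$. At such a point,
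\begin{equation}
\label{eq:f derivatives}
f_{u}''(v)=-\frac{1}{R\varphi''},\qquad
f_{u}'''(v)=\frac{\varphi'''}{R^{2}(\varphi'')^{3}}.
\end{equation}
Given a width $\Delta>0$ and an interval $\tau$, define the strip
\begin{equation*}
\Sigma_{\tau}(u):=\{(f_{u}(v)+w,\,v):\:v\in R\varphi'(u,\tau),\
0<w\le\Delta\}.
\end{equation*}
Replacing $c$ by $c+c'$ translates this strip by $Rc'$.

\subsection{Jets as coordinates}

Define
\begin{equation*}
J_{\theta}(u):=\left(\frac{1}{j!}\,\partial_{\theta}^{j}
\varphi(u,\theta)\right)_{0\le j\le d-1}\in\R^{d}.
\end{equation*}

\begin{lem}
\label{lem:jets}
For $\theta\ne0$, the map $J_{\theta}$ is a diffeomorphism of $\Uc_{d}$ onto
the product of $\R^{2}$ and an open subset of $\R^{d-2}$. Writing
$y=J_{\theta}(u)$, we have
\begin{equation}
\label{eq:Taylor}
\varphi(u,\theta+s)=\sum_{l=0}^{d-1}y_{l}s^{l}+s^{d}E_{\theta}(y,s).
\end{equation}
All the derivatives of $J_{\theta}$, $J_{\theta}^{-1}$ and $E_{\theta}$, as
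well as $E_{\theta}$ itself, are bounded when $P$ lies in a compact subset
of $\Pc_{d}$, $\theta$ lies in an admissible interval, and $|s|\le1$.
\end{lem}

\begin{proof}
By \eqref{eq:phi''}, $(\varphi'')^{-2/3}=\widetilde{P}(1,\theta)$, where
$\widetilde{P}=(\det P)^{-2/3}P$. The map $P\mapsto\widetilde{P}$ is a
diffeomorphism of $\Pc_{d}$, with inverse
$P=(\det\widetilde{P})^{-2}\widetilde{P}$. The coordinates
$y_{2},\ldots,y_{d-1}$ are smoothly equivalent to the derivatives of orders
$0,\ldots,d-3$ of $\widetilde{P}(1,\cdot)$ at $\theta$. For $d=5$ these
derivatives are linear coordinates on the space of quadratic polynomials.
For $d=4$ and $\theta\ne0$ they are linear coordinates on the even ones.

Finally, $(y_{0},y_{1})$ differs from $(c_{1}+c_{2}\theta,c_{2})$ by a
smooth function of $P$ and $\theta$. The remaining assertions follow from
Taylor's formula and compactness, as $E_{\theta}$ does not depend on $y_{0}$
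and $y_{1}$.
\end{proof}

\subsection{Decoupling}

\begin{thm}[Bourgain, Demeter and Guth]
\label{thm:BDG}
Let $1\le m\le4$ and $C\ge1$. For $1\le l\le L$, let $F_{l}\in
L^{20}(\R^{m})$ have Fourier transform supported within distance $CL^{-m}$
of the arc
$$\{(t,t^{2},\ldots,t^{m}):\:(l-1)/L\le t\le l/L\}.$$
Then for every $\varepsilon>0$,
\begin{equation}
\label{eq:BDG}
\Big\|\sum_{l}F_{l}\Big\|_{20}^{20}\ll_{C,\varepsilon}
L^{20-m(m+1)/2+\varepsilon}\max_{l}\|F_{l}\|_{20}^{20}.
\end{equation}
\end{thm}

Indeed, for $p\ge m(m+1)$ one has
$$\Big\|\sum_{l}F_{l}\Big\|_{p}\ll
L^{\frac12-\frac{m(m+1)}{2p}+\varepsilon}
\Big(\sum_{l}\|F_{l}\|_{p}^{2}\Big)^{1/2}.$$
The case $p=m(m+1)$ is the decoupling theorem of \cite{BDG}, stated in terms
of Fourier supports in \cite{GLYZ}. The larger exponents follow by the usual
interpolation with $p=\infty$. By Fubini's theorem, \eqref{eq:BDG} also
holds on $\R^{d}$ when only $m$ of the frequency coordinates are
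constrained.

\section{Proof of Theorem \ref{thm:regular}: from strips to annuli}
\label{sec:regular}

\begin{prop}
\label{prop:strips}
Let
\begin{equation}
\label{eq:a,b}
\frac{4}{3(d-1)}<a<b<\frac{2}{d},\qquad\Delta=R^{b-1}.
\end{equation}
There exists a set $\Ec\subseteq\Qc_{d}$ of Hausdorff dimension at most
\begin{equation}
\label{eq:dimension}
d-3-\frac{3(d-1)a-4}{2-a}
\end{equation}
with the following property. If $Q\in\Qc_{d}\setminus\Ec$ and $I$ is
admissible, then, as $R\to\infty$,
\begin{equation*}
\#\big(\Z^{2}\cap\Sigma_{I}(u)\big)\ge(1-o(1))\area\Sigma_{I}(u),
\end{equation*}
uniformly for $u=(c,t^{2}Q^{*})$ with $c\in\R^{2}$ and $1\le t\le2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:regular} assuming Proposition
\ref{prop:strips}]
In both parts of the theorem, $\frac{2}{3(d-1)}<\gamma\le\frac{1}{d}$. Choose
$a,b$ as in \eqref{eq:a,b} with $b<2\gamma$. We claim that every
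$Q\in\Qc_{d}\setminus\Ec$ is $\gamma$-regular. This suffices, since
\eqref{eq:dimension} tends to the asserted bound as $a\to2\gamma$.

Let $x^{\gamma}\le H\le\sqrt{x}$, write $\sqrt{x}=tR$ with $1\le t<2$, and
define $u$ by \eqref{eq:u def}. Put $q(\theta)=\sqrt{Q^{*}(1,\theta)}$. If
$z$ is the point of the ellipse with normal $(1,\theta)$, then the gradient
of $Q(\cdot-\alpha)$ at $z$ is $2\sqrt{x}\,(1,\theta)/q(\theta)$. Hence
$$Q(z+(w,0)-\alpha)=x+\frac{2\sqrt{x}}{q(\theta)}\,w+w^{2}.$$
Fix $\epsilon\in(0,1)$ and an admissible $I$, and set
$$w_{0}:=(1-\epsilon)\frac{H}{2\sqrt{x}}\,\inf_{I}q.$$
For large $x$, all the points $z+(w,0)$ with $\theta\in I$ and $0<w\le
w_{0}$ lie in the annulus $x<Q(\cdot-\alpha)\le x+H$.

The annulus therefore contains $\lfloor w_{0}/\Delta\rfloor$ disjoint
horizontal translates of $\Sigma_{I}(u)$, and $w_{0}/\Delta\to\infty$ because
$b<2\gamma$. Proposition \ref{prop:strips} applies to each translate, as it
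is uniform in $c$. Since $\area\Sigma_{I}(u)=\Delta\sqrt{x}\int_{I}q''$, the
translates contain at least
\begin{equation}
\label{eq:one interval}
(1-\epsilon-o(1))\,\frac{H}{2}\,\Big(\inf_{I}q\Big)\int_{I}q''(\theta)\,d\theta
\end{equation}
lattice points in total. Seen from $\alpha$, the directions of $z+(w,0)$ and
$z$ differ by $o(1)$.

Now $\frac12\int_{I}qq''$ is the area of the sector of $\{Q\le1\}$ whose
boundary arc has the normals $(1,\theta)$, $\theta\in I$. The opposite half
of the ellipse is treated by the symmetry
$(\vec{\lambda},\alpha)\mapsto(-\vec{\lambda},-\alpha)$. Given an arc
$\mathcal{J}$, we may cover all but an arbitrarily small part of it by
finitely many disjoint arcs that correspond to short admissible intervals,
and whose closures lie in the interior of $\mathcal{J}$. The sector of
$\{Q\le1\}$ corresponding to $\mathcal{J}$ has area $|\mathcal{J}|/(2\det
A)$. Summing \eqref{eq:one interval}, refining the cover, and letting
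$\epsilon\to0$, we find that $Q$ is $\gamma$-regular.
\end{proof}

\section{Proof of Proposition \ref{prop:strips}: few arcs are poor}
\label{sec:strips}

\subsection{Poor arcs and their majorants}

Fix $a,b$ as in \eqref{eq:a,b}, an admissible interval $I$, a compact set
$\Kc\subseteq\Pc_{d}$, and $0<\epsilon<1/10$. From now on the implied
constants may depend on all of these. Put
$$M:=\lfloor R^{a}\rfloor,\qquad\Omega:=R^{2}/M.$$
Since $1/3<a<2/d$, for large $R$ we have
\begin{equation}
\label{eq:sizes}
M^{d-1}\le\Omega\le M^{5},\qquad\Omega M^{-2}\le R.
\end{equation}
Divide $I$ into $M$ half-open intervals $\tau$ of equal length, with left
endpoints $\theta_{\tau}$, and write $J_{\tau}=J_{\theta_{\tau}}$.

\begin{definition}
The interval $\tau$ is \textbf{poor} for $u\in\Uc_{d}$ if
$$\#\big(\Z^{2}\cap\Sigma_{\tau}(u)\big)<(1-6\epsilon)\area\Sigma_{\tau}(u).$$
\end{definition}

For $u\in\R^{2}\times\Kc$, every strip $\Sigma_{\tau}(u)$ has area $\asymp
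R^{b-a}$. We will need the following two results.

\begin{lem}
\label{lem:majorant}
For large $R$ and every $\tau$ there exists a trigonometric polynomial
$G_{\tau}:\R^{d}\to[0,1]$, with $O(\Omega^{d})$ terms, such that:
\begin{enumerate}
\item If $\tau$ is poor for $u\in\R^{2}\times\Kc$, then
$G_{\tau}(J_{\tau}(u))\ge1/2$.
\item Every frequency $\omega$ of $G_{\tau}$ satisfies
$|\omega_{j}|\le\Omega M^{-j}$ for all $j$, and
\begin{equation}
\label{eq:dual lattice}
(\omega_{0},\omega_{1})=R\,(k_{1},\,k_{2}-\theta_{\tau}k_{1})
\quad\text{for some }k\in\Z^{2}.
\end{equation}
\item The sum of the terms with $k=0$ is $O(R^{a-b})$, uniformly on
$\R^{d}$.
\end{enumerate}
\end{lem}

\begin{prop}
\label{prop:moment}
Let $W\ge1$. For every $\tau$, let $G_{\tau}$ be a trigonometric polynomial
on $\R^{d}$ with at most $M^{30}$ terms and $|G_{\tau}|\le1$, all of whose
frequencies satisfy
$$|\omega|\ge W,\qquad|\omega_{j}|\le\Omega M^{-j}\quad(0\le j\le d-1).$$
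Let $\chi_{\tau}$ be smooth functions supported in a fixed compact subset of
$\Uc_{d}$, whose derivatives of each order $\ge0$ are bounded uniformly in
$\tau$ and $R$. Then for every $\varepsilon>0$,
\begin{equation*}
\int_{\Uc_{d}}\Big|\frac{1}{M}\sum_{\tau}\chi_{\tau}(u)\,
G_{\tau}(J_{\tau}(u))\Big|^{20}du\ll_{\varepsilon}
M^{-3(d-2)+\varepsilon}\left(\frac{\Omega}{W}\right)^{3}.
\end{equation*}
\end{prop}

\subsection{Proof of Proposition \ref{prop:strips}}

\begin{proof}[Proof of Proposition \ref{prop:strips} assuming Lemma
\ref{lem:majorant} and Proposition \ref{prop:moment}]
Let $G_{\tau}$ be as in Lemma \ref{lem:majorant}. Its frequencies with
$k\ne0$ satisfy $|(\omega_{0},\omega_{1})|\gg R$. By a smooth dyadic
partition of unity in $(\omega_{0},\omega_{1})$, we write the sum of the
corresponding terms as $\sum_{W}G_{\tau,W}$. Here $W$ runs over the
$O(\log R)$ powers of $2$ with $R\ll W\ll\Omega$, we have $G_{\tau,W}=O(1)$,
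and the frequencies of $G_{\tau,W}$ satisfy
$W\le|(\omega_{0},\omega_{1})|\le4W$. Put
$$\Gc_{W}(u):=\frac{1}{M}\sum_{\tau}G_{\tau,W}(J_{\tau}(u)).$$
By \eqref{eq:dual lattice}, $\Gc_{W}(c,P)$ is $R^{-1}\Z^{2}$-periodic in $c$.
For $u\in\R^{2}\times\Kc$, the lemma gives
\begin{equation}
\label{eq:poor proportion}
\frac{\#\{\tau:\:\tau\text{ is poor for }u\}}{M}\le
O(R^{a-b})+2\sum_{W}|\Gc_{W}(u)|.
\end{equation}

Cover $\Kc$ by the grid cubes of side $1/W$ that meet it. Their products
with the grid squares of side $1/W$ in $[0,1]^{2}$ are cubes
$C\subseteq\Uc_{d}$, on each of which Sobolev's inequality gives
\begin{equation}
\label{eq:Sobolev}
\sup_{C}|\Gc_{W}|^{20}\ll W^{d}\sum_{|\nu|\le d}\int_{C}
\big|W^{-|\nu|}\partial^{\nu}\Gc_{W}\big|^{20}du.
\end{equation}
By \eqref{eq:sizes}, {\em all} the coordinates of the frequencies of
$G_{\tau,W}$ are $O(W)$. Bernstein's inequality therefore shows that the
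trigonometric polynomials $W^{-|\nu|}\partial^{\nu}G_{\tau,W}$ are $O(1)$.
By the chain rule, the product of $W^{-|\nu|}\partial^{\nu}\Gc_{W}$ with a
fixed cutoff is a sum of $O(1)$ expressions to which Proposition
\ref{prop:moment} applies. Summing \eqref{eq:Sobolev} over $C$, we obtain
\begin{equation}
\label{eq:sum over cubes}
\sum_{C}\sup_{C}|\Gc_{W}|^{20}\ll W^{d-3}\,\Omega^{3}M^{-3(d-2)+\varepsilon}
=W^{d-3}R^{6}M^{-3(d-1)+\varepsilon}.
\end{equation}

Call a cube of the cover of $\Kc$ {\em bad} if
$|\Gc_{W}(c,P)|\ge(\log R)^{-2}$ for some $P$ in that cube and some
$c\in\R^{2}$. By periodicity, and since $W\gg R$, each bad cube gives rise to
$\gg R^{2}$ cubes $C$ on which $\sup|\Gc_{W}|\ge(\log R)^{-2}$. It follows
from \eqref{eq:sum over cubes} that the number of bad cubes is
\begin{equation}
\label{eq:bad cubes}
\ll W^{d-3}R^{4-3(d-1)a+\varepsilon}.
\end{equation}

The map $P\mapsto P^{*}/P^{*}(1,0)$ takes $t^{2}Q^{*}$ to $Q$, and takes each
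bad cube to a subset of $\Qc_{d}$ of diameter $O(1/W)$. Let
$\Ec(I,\Kc,\epsilon)$ be the set of forms that lie in such a subset for
infinitely many $R$. If $s\le d-3$ exceeds \eqref{eq:dimension} and
$\varepsilon$ is small, then
$$\sum_{R}\sum_{W}W^{d-3-s}R^{4-3(d-1)a+\varepsilon}<\infty,$$
because $W\ll R^{2-a}$ and $R$ runs over powers of $2$. By
\eqref{eq:bad cubes}, the Hausdorff dimension of $\Ec(I,\Kc,\epsilon)$ is at
most \eqref{eq:dimension}.

Suppose that $Q\notin\Ec(I,\Kc,\epsilon)$, and that $t^{2}Q^{*}\in\Kc$ for
$1\le t\le2$. For large $R$, none of the forms $t^{2}Q^{*}$ lies in a bad
cube. By \eqref{eq:poor proportion}, only $O(M/\log R)$ intervals are poor
for $u=(c,t^{2}Q^{*})$, uniformly in $c$ and $t$. The strips
$\Sigma_{\tau}(u)$ partition $\Sigma_{I}(u)$ and have comparable areas, so
$$\#\big(\Z^{2}\cap\Sigma_{I}(u)\big)\ge
(1-6\epsilon-o(1))\area\Sigma_{I}(u).$$
It remains to let $\Ec$ be the union of the sets $\Ec(I,\Kc,\epsilon)$ over
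all admissible $I$, all rational $\epsilon$, and a countable exhaustion of
$\Pc_{d}$ by compact sets $\Kc$.
\end{proof}

\section{Proof of Proposition \ref{prop:moment}: decoupling for functions of
jets}
\label{sec:moment}

Fix a large integer $S$. In this section the implied constants may depend on
$S$. Put
$$L:=\lceil M^{1/S}\rceil,\qquad\eta:=L^{-4},\qquad
\delta_{i}:=|I|\,L^{-i}\quad(0\le i\le S).$$
By the intervals {\em of generation $i$} we mean the $L^{i}$ half-open
intervals of length $\delta_{i}$ that partition $I$. Note that
$M\le L^{S}\ll M$.

\subsection{Frequency classes}

Choose a smooth partition of unity on $\R$ with the following properties.
One of its members is supported in $[-2,2]$, and is given the label $w=1$.
Each of the others is supported in an interval
$\{\omega:\:|\omega-w|\le\eta|w|\}$ with $|w|\ge1$, and is given the label
$w$. The inverse Fourier transforms are bounded in $L^{1}$, and
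$O(\eta^{-1}\log M)$ of the supports meet $[-\Omega,\Omega]$. Such a
partition is obtained by refining a dyadic one.

Applying this partition in each coordinate splits every $G_{\tau}$ into
$O(L^{5d})$ trigonometric polynomials, each of size $O(1)$. By the triangle
inequality it suffices to treat one class at a time, at the cost of a factor
$O(L^{100d})$. We may thus assume that there are labels
$w_{0},\ldots,w_{d-1}$, independent of $\tau$, such that all the frequencies
satisfy
\begin{equation}
\label{eq:class}
|\omega_{j}|\le2|w_{j}|,\qquad\text{and}\qquad
|\omega_{j}-w_{j}|\le\eta|w_{j}|\quad\text{if }|w_{j}|>2.
\end{equation}
Unless the class is empty, we have $1\le|w_{j}|\ll\Omega M^{-j}$ (recall
that $\Omega\ge M^{d-1}$) and $\max_{j}|w_{j}|\gg W$. Hence the
non-decreasing sequence
$$N_{i}:=\max_{0\le j\le d-1}|w_{j}|\,\delta_{i}^{-j}$$
satisfies
\begin{equation}
\label{eq:N ends}
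N_{0}\gg W,\qquad N_{S}\ll\Omega.
\end{equation}

\begin{definition}
The index $j$ is \textbf{dominant} at generation $i$ if
$\delta_{i}\le\eta^{2}$ and
$$|w_{j}|\,\delta_{i}^{-j}\ge\eta^{-2}|w_{l}|\,\delta_{i}^{-l}
\quad\text{for all }l\ne j.$$
\end{definition}

For $l\ne j$, the ratio of $|w_{j}|\delta_{i}^{-j}$ to
$|w_{l}|\delta_{i}^{-l}$ is multiplied by $L^{j-l}$ when $i$ increases by
one. It therefore lies strictly between $L^{-8}$ and $L^{8}$ for at most
$16$ values of $i$. There are at most $10$ pairs $\{j,l\}$, and
$\delta_{i}\le\eta^{2}$ for $i\ge8$. Consequently {\em all but at most $200$
generations have a dominant index}.

For an interval $\sigma$ put
$$F_{\sigma}(u):=\sum_{\tau:\:\theta_{\tau}\in\sigma}
\chi_{\tau}(u)\,G_{\tau}(J_{\tau}(u)),$$
and let $D_{i}:=1+\max_{\sigma}\|F_{\sigma}\|_{20}^{20}$, the maximum being
taken over the intervals of generation $i$. An interval of generation $S$
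contains at most one point $\theta_{\tau}$, so $D_{S}\ll1$.

\begin{lem}
\label{lem:one step}
If $j$ is dominant at generation $i<S$, and $m=d-1-j$, then
$$D_{i}\ll L^{20-m(m+1)/2+1/S}\,D_{i+1}.$$
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:moment} assuming Lemma
\ref{lem:one step}]
Since $(m-2)(m-3)\ge0$ for every integer $m$, we have
$$\frac{m(m+1)}{2}\ge3(m-1)=3(d-2)-3j.$$
If $j$ is dominant at generation $i$, then $N_{i+1}\ge L^{j}N_{i}$, and so
the lemma yields
\begin{equation}
\label{eq:telescope}
D_{i}\ll L^{20-3(d-2)+1/S}\left(\frac{N_{i+1}}{N_{i}}\right)^{3}D_{i+1}.
\end{equation}
At a generation with no dominant index, the triangle inequality gives
$D_{i}\le L^{20}D_{i+1}$. This implies \eqref{eq:telescope} with an
additional factor $L^{9}$. Multiplying these inequalities and using
\eqref{eq:N ends}, we find that
$$\|F_{I}\|_{20}^{20}\le D_{0}\ll
L^{1801}M^{20-3(d-2)}\left(\frac{\Omega}{W}\right)^{3}.$$
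The total loss is $L^{1801+100d}\ll M^{2301/S}$, and $S$ may be taken
arbitrarily large.
\end{proof}

\subsection{Proof of Lemma \ref{lem:one step}: a single change of scale}

\begin{proof}
For $m=0$ this is the triangle inequality, so assume that $j\le d-2$. Write
$\delta=\delta_{i}$ and $N=N_{i}=|w_{j}|\delta^{-j}$. Comparing $j$ with the
index $d-1$ gives
\begin{equation}
\label{eq:N large}
N\delta^{d-1}\ge\eta^{-2}.
\end{equation}
In particular $|w_{j}|>2$, so the second part of \eqref{eq:class} applies to
$j$.

Let $\sigma=[\theta_{\sigma},\theta_{\sigma}+\delta)$ be of generation $i$.
We use $y=J_{\theta_{\sigma}}(u)$ as coordinates, which by Lemma
\ref{lem:jets} changes the norms only by bounded factors. Suppose that
$\theta_{\tau}=\theta_{\sigma}+s\in\sigma$, and that $\omega$ is a frequency
of $G_{\tau}$. Differentiating \eqref{eq:Taylor} with respect to $s$, we
obtain
\begin{equation*}
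\omega\cdot J_{\tau}(u)=\xi\cdot y+\Psi(y),\qquad
\xi_{l}=\sum_{r=0}^{l}\binom{l}{r}\omega_{r}s^{l-r}.
\end{equation*}
On the support of $\chi_{\tau}$, every derivative of $\Psi$ is
$$\ll\sum_{r}|\omega_{r}|\,\delta^{d-r}\ll N\delta^{d}.$$

Put $B=1+N\delta^{d}$ and $\rho=\eta N\delta^{d-1}$. Then $\rho\ll M^{5}$.
Also $B\le2\eta\rho$, by \eqref{eq:N large} and $\delta\le\eta^{2}$. As a
function of $y$, $\chi_{\tau}e(\Psi)$ has bounded support, and its
derivatives of order $n$ are $O_{n}(B^{n})$. Its Fourier transform at
$\zeta$ is thus $O_{n}((B/|\zeta|)^{n})$. Take $n$ large in terms of $S$. By
the Hausdorff--Young inequality, discarding the frequencies $|\zeta|>\rho$
changes this function by $O(M^{-100})$ in $L^{20}(\R^{d})$.

There are at most $M^{31}$ pairs $(\tau,\omega)$, each with a bounded
coefficient. Hence, for each of the $L$ intervals $\sigma'\subseteq\sigma$ of
generation $i+1$, there is a function $\widetilde{F}_{\sigma'}$ with
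$$\|F_{\sigma'}-\widetilde{F}_{\sigma'}\|_{20}\ll M^{-1},$$
whose Fourier transform is supported within distance $\rho$ of the points
$\xi$ that arise from $\theta_{\tau}\in\sigma'$.

Let $|\xi'-\xi|\le\rho$, and let $j<l\le d-1$. By \eqref{eq:class} and
dominance, the terms of $\xi_{l}$ with $r\ne j$ are
$O(\eta^{2}N\delta^{l})$. Further, $\rho\le\eta N\delta^{l}$, and
$\omega_{j}=w_{j}(1+O(\eta))$. Since $|w_{j}|\delta^{l-j}=N\delta^{l}$, it
follows that
\begin{equation*}
\frac{\xi'_{l}}{\binom{l}{j}\,w_{j}\,\delta^{l-j}}
=\left(\frac{s}{\delta}\right)^{l-j}+O(\eta),\qquad l=j+1,\ldots,d-1.
\end{equation*}
After a diagonal change of variables, independent of $\sigma'$, the last $m$
frequency coordinates of $\widetilde{F}_{\sigma'}$ therefore lie within
$O(L^{-4})$ of the arc of the moment curve $(t,\ldots,t^{m})$ over
$(\sigma'-\theta_{\sigma})/\delta$. These are the $L$ consecutive arcs of
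Theorem \ref{thm:BDG}. Applying \eqref{eq:BDG} with $\varepsilon=1/S$
completes the proof.
\end{proof}

\section{Proof of Lemma \ref{lem:majorant}: construction of the majorants}
\label{sec:majorant}

We use the following variance bound in the spirit of Kendall
\cite{Kendall}. Its proof is given in Appendix \ref{apx:variance}.

\begin{lem}
\label{lem:variance}
Let $V$ be an interval of length $\ell\ll R$, and let $f\in C^{3}(V)$ satisfy
$|f''|\asymp R^{-1}$ and $f'''\ll R^{-2}$. For $0<h<1/2$, put
$$\Sigma=\{(f(v)+w,v):\:v\in V,\ 0<w\le h\}.$$
Then
$$\int_{[0,1]^{2}}\big(\#(\Z^{2}\cap(\Sigma+z))-h\ell\big)^{2}dz
\le h\ell+O(h^{2}R\log R).$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:majorant} assuming Lemma
\ref{lem:variance}]
Let $\Sigma_{\tau}^{-}(u)$ be the part of $\Sigma_{\tau}(u)$ obtained by
removing a proportion $\epsilon$ from each end of the range of $v$, and of
the range of $w$. Its area is $(1-2\epsilon)^{2}\area\Sigma_{\tau}(u)$. Let
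$\Kc'\subseteq\Pc_{d}$ be a compact neighborhood of $\Kc$, and put
$$\Bc_{\tau}:=\big\{u\in\R^{2}\times\Kc':\:
\#(\Z^{2}\cap\Sigma_{\tau}^{-}(u))<(1-\epsilon)\area\Sigma_{\tau}^{-}(u)\big\}.$$
This set is $R^{-1}\Z^{2}$-periodic in $c$. Lemma \ref{lem:variance} applies
to $\Sigma_{\tau}^{-}(u)$ by \eqref{eq:f derivatives}, and
$\Delta^{2}R\log R=o(1)$ because $b<1/2$. By Chebyshev's inequality, for
{\em every} $P\in\Kc'$,
\begin{equation}
\label{eq:slice}
\text{the set }\{c:\:(c,P)\in\Bc_{\tau}\}\text{ has density }O(R^{a-b}).
\end{equation}

Next we show that $\Bc_{\tau}$ contains a neighborhood of every
$u\in\R^{2}\times\Kc$ for which $\tau$ is poor. Put $\kappa=(b-a)/2$ and
$y=J_{\tau}(u)$, and suppose that
\begin{equation}
\label{eq:plank}
|\tilde{y}_{j}-y_{j}|\le R^{\kappa}M^{j}/\Omega\qquad(0\le j\le d-1).
\end{equation}
The right hand side is $o(1)$, as $da+\kappa<db<2$. By Lemma \ref{lem:jets},
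$\tilde{y}=J_{\tau}(\tilde{u})$ for some $\tilde{u}\in\R^{2}\times\Kc'$. For
$\theta$ in the closure of $\tau$, formula \eqref{eq:Taylor} gives
\begin{align*}
R\,|\varphi(\tilde{u},\theta)-\varphi(u,\theta)|
&\ll R^{1+\kappa}/\Omega=o(\Delta),\\
R\,|\varphi'(\tilde{u},\theta)-\varphi'(u,\theta)|
&\ll R^{1+\kappa}M/\Omega=o(1).
\end{align*}

By the second estimate, the endpoints of the intervals $R\varphi'(u,\tau)$
and $R\varphi'(\tilde{u},\tau)$, whose lengths are $\asymp R/M$, differ by
$o(1)$. Hence every $v$ occurring in $\Sigma_{\tau}^{-}(\tilde{u})$ lies in
both intervals. For such $v$, the minima \eqref{eq:Legendre} defining
$f_{u}(v)$ and $f_{\tilde{u}}(v)$ are both attained in $\tau$, so the first
estimate gives $f_{\tilde{u}}(v)-f_{u}(v)=o(\Delta)$. Thus
$$\Sigma_{\tau}^{-}(\tilde{u})\subseteq\Sigma_{\tau}(u),\qquad
\area\Sigma_{\tau}^{-}(\tilde{u})=\big((1-2\epsilon)^{2}+o(1)\big)
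\area\Sigma_{\tau}(u).$$
As $(1-\epsilon)(1-2\epsilon)^{2}>1-5\epsilon$ and $\tau$ is poor for $u$, we
conclude that $\tilde{u}\in\Bc_{\tau}$.

We may now define $G_{\tau}$. The last $d-2$ coordinates are bounded on
$J_{\tau}(\Bc_{\tau})$. For a large constant $T$, the translates that make up
$$X_{\tau}:=J_{\tau}(\Bc_{\tau})+\big(\{(0,0)\}\times T\Z^{d-2}\big)$$
therefore have disjoint projections to these coordinates. Fix a Schwartz
function $\psi\ge0$ on $\R$ with integral $1$ and Fourier transform
supported in $[-1,1]$. Let $G_{\tau}$ be the convolution of the indicator
function of $X_{\tau}$ with
$$\prod_{j=0}^{d-1}\Omega M^{-j}\,\psi(\Omega M^{-j}y_{j}).$$
Clearly $0\le G_{\tau}\le1$. If $\tau$ is poor for $u$, then $X_{\tau}$
contains the box \eqref{eq:plank}, so $G_{\tau}(J_{\tau}(u))=1-o(1)$. This
proves the first assertion.

In the first two coordinates, $X_{\tau}$ is periodic with respect to the
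lattice
$$\{(c_{1}+c_{2}\theta_{\tau},\,c_{2}):\:c\in R^{-1}\Z^{2}\},$$
whose dual is \eqref{eq:dual lattice}. In the remaining coordinates it has
period $T$. Hence $G_{\tau}$ is a trigonometric polynomial with
$O(\Omega^{d})$ terms, and the second assertion holds. Finally, the sum of
the terms with $k=0$ is the mean of $G_{\tau}$ over $(y_{0},y_{1})$, which is
$O(R^{a-b})$ by \eqref{eq:slice}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:variance}: the variance for a single strip}
\label{apx:variance}

\begin{proof}
The function $Z(z)=\#(\Z^{2}\cap(\Sigma+z))$ has mean $h\ell$. Let $\|t\|$ be
the distance from $t$ to the nearest integer, and put
$g(t)=\max(h-\|t\|,0)$. Unfolding gives
$$\int_{[0,1]^{2}}Z^{2}=\sum_{\vec{\lambda}\in\Z^{2}}
\area\big(\Sigma\cap(\Sigma-\vec{\lambda})\big)
=\sum_{n\in\Z}\int_{V\cap(V-n)}g(f_{n}(v))\,dv,$$
where $f_{n}(v)=f(v+n)-f(v)$. The term $n=0$ equals $h\ell$.

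For $0<|n|<\ell$ we have $|f_{n}'|\asymp|n|/R$ and $f_{n}''\ll|n|/R^{2}$. The
function $g$ is non-negative with mean $h^{2}$, so $g-h^{2}$ has a periodic
primitive bounded by $h^{2}$. Integrating by parts, we obtain
$$\int_{V\cap(V-n)}\big(g(f_{n}(v))-h^{2}\big)\,dv
\ll h^{2}\left(\frac{R}{|n|}+\frac{\ell}{|n|}\right)\ll\frac{h^{2}R}{|n|}.$$
Since $\sum_{0<|n|<\ell}(\ell-|n|)\le\ell^{2}$, summing over $n$ yields
$$\int_{[0,1]^{2}}Z^{2}\le h\ell+h^{2}\ell^{2}+O(h^{2}R\log R),$$
as required.
\end{proof}

\end{document}
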